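\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\wh}{\widehat}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Weierstrass preparation on curves via division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Weierstrass Preparation Theorem of Harbater, Hartmann, and Krashen for normal curves over complete discrete valuation rings. The original proof rests on patching and on matrix factorization. The one given here rests on a single division with remainder, carried out in the completed ring itself. The same division also yields the simultaneous and matrix forms of the theorem.
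\end{abstract}

\section{Introduction} \label{introduction}

Let $T$ be a complete discrete valuation ring with uniformizer $t$. By the algebraic Weierstrass Preparation Theorem (\cite{Bo}, VII.3.8), a power series in $T[[x]]$ differs from a polynomial by a unit factor. Geometrically, a formal function at a point of the line over $T$ becomes a rational function after multiplication by a unit.

Harbater and Hartmann extended this to smooth projective $T$-curves (\cite{HH}, Propositions~4.7 and~5.6), and the extension was applied to quadratic forms and central simple algebras in \cite{HHK09}. Harbater, Hartmann, and Krashen then treated all normal projective $T$-curves (\cite{HHK13}, Theorem~3.1). Their proof starts from factorization theorems for matrices of every size on the projective line. It transfers these to the given curve along a finite flat morphism, by patching free modules, and then recovers a rational function from compatible local data.

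An approach without patching was found by Cuong \cite{Cu}. He uses the complete form of Nakayama's Lemma to compare the prime ideals of a ring of functions with those of its completion (\cite{Cu}, Proposition~3.2). He then passes from prime ideals to elements by a criterion for flat homomorphisms into local rings, whose proof uses induction on dimension and flat base change for local cohomology (\cite{Cu}, Theorem~2.3). On an open subset of the closed fiber, this gives preparation after localizing at a prime. At a point, it gives preparation when each component through that point is unibranched there (\cite{Cu}, Theorems~3.3 and~3.5).

The present paper proves the full theorem of \cite{HHK13} directly. Let $R$ be one of the rings of functions in question, let $A$ be its completion at the relevant ideal $I$, and suppose that $a \in A$ vanishes on no component of the closed fiber of $\Spec(A)$. Successive approximation shows that $A = R + aA$. Substituting this into the equality $A = R + IA$ gives
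\[A = R + aIA.\]
In particular $a = b + a\varepsilon$ with $b \in R$ and $\varepsilon \in IA$, and so $b = a(1-\varepsilon)$ is a unit multiple of~$a$. The general case follows by removing the zeros and poles along the closed fiber.

The ingredients are classical. The successive approximation is the proof of the complete Nakayama Lemma (\cite{Mat}, Theorem~8.4), and its use on these rings, for prime ideals, is due to Cuong. Deducing preparation from division is traditional for power series; see \cite{Bo}, VII.3.8, and \cite{MB} for a henselian version. The removal of zeros and poles along the closed fiber follows \cite{HHK13}. The simplification comes from dividing by $a$ itself and making the above substitution. This produces the unit at once, whether or not $A$ is local, and it requires no coordinate on the curve.

The paper is organized as follows. Section~\ref{division} proves the division result and recalls the geometric setup. Section~\ref{Weierstrass} deduces Weierstrass Preparation. Section~\ref{applications}, which is not needed for that theorem, applies the same division to families of elements and of matrices.

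\section{Division and factorization} \label{division}

Throughout, $T$ is a complete discrete valuation ring with uniformizer $t$, residue field $k$, and fraction field $K$. We begin with a statement that involves no geometry. In it, elements of $R$ are identified with their images in $A$.

\begin{prop} \label{div_prop}
Let $R$ be a Noetherian $T$-algebra, let $I \subseteq R$ be an ideal containing $t$, and let $A$ be the $I$-adic completion of $R$. Let $a \in A$ be such that $A/(a,t)$ is finite dimensional over~$k$. Then
\begin{equation} \label{div_eq}
A = R + aIA.
\end{equation}
In particular, $a=bc$ for some $b \in R$ and $c \in A^\times$.
\end{prop}

\begin{proof}
Recall that $A = R + I^nA$ for all $n$, and that $IA$ lies in the Jacobson radical of~$A$. The Artinian ring $A/(a,t)$ is therefore killed by a power of $I$, and so $R$ maps onto it. Choose $e_1,\dots,e_d \in R$ whose images span it over $k$. Given $f_0 \in A$, we may then write recursively
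\[f_j = \sum_{i=1}^d \tau_{ij}e_i + aq_j + tf_{j+1} \qquad (j \ge 0),\]
with $\tau_{ij} \in T$ and $q_j, f_{j+1} \in A$. Multiplying by $t^j$ and summing over $j$ gives
\[f_0 = \sum_{i=1}^d \Bigl(\sum_{j \ge 0} t^j\tau_{ij}\Bigr)e_i + a\sum_{j \ge 0} t^jq_j,\]
where the series converge in $T$ and in $A$ respectively. The first term lies in $R$, since $R$ is a $T$-algebra. Thus $A = R + aA$, and hence
\[A = R + IA = R + I(R + aA) = R + aIA.\]

Now write $a = b + a\varepsilon$ with $b \in R$ and $\varepsilon \in IA$. Then $b = a(1-\varepsilon)$, and $1-\varepsilon$ is a unit. So we may take $c = (1-\varepsilon)^{-1}$.
\end{proof}

We will apply this to the rings introduced in \cite{HH}, Section~6, keeping the symbols of \cite{HHK13}, Notation~2.2.

\begin{notation} \label{notn}
Let $F$ be a function field in one variable over $K$. Fix a normal projective $T$-curve $\wh X$ with function field $F$, and denote its closed fiber by $X$. Let $\mc P$ be a non-empty finite set of closed points of $X$ that includes every point lying on more than one irreducible component, and let $\mc U$ be the set of connected components of $X \smallsetminus \mc P$. The closures of the sets $U \in \mc U$ are the irreducible components of $X$. By normality, the local ring of $\wh X$ at the generic point $\eta_U$ of $U$ is a discrete valuation ring; let $v_U$ be its valuation.

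For $P \in \mc P$, put $R_P = \mc O_{\wh X,P}$ and let $\wh R_P$ be its completion at the maximal ideal. For $U \in \mc U$, put $R_U = \bigcap_{Q \in U} \mc O_{\wh X,Q} \subset F$ and let $\wh R_U$ be its $t$-adic completion. These completions are domains, with fraction fields $F_P$ and $F_U$ containing $F$.

The \textit{branches} at $P \in \mc P$ are the minimal primes $\wp$ of $t\wh R_P$, and $\mc B$ is the set of branches at all the points of $\mc P$. A branch \textit{lies on} $U$ if it lies over $\eta_U$. The completion of the localization of $\wh R_P$ at $\wp$ is denoted by $\wh R_\wp$, its fraction field by $F_\wp$, and its valuation by $v_\wp$. All valuations have value group $\mathbb Z$.
\end{notation}

The following properties of these rings are standard, and they are also used in \cite{HHK13}. We include the verification for completeness.

\begin{lemma} \label{standard}
Let $\xi \in \mc P \cup \mc U$, and write $R = R_\xi$ and $A = \wh R_\xi$.
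\begin{enumerate}
\item \label{fiber}
The ring $R$ is Noetherian. The quotient $A/tA$ is $\wh{\mc O}_{X,P}$ if $\xi = P$, and is $\mc O_X(U)$ if $\xi = U$, where $U$ is an irreducible affine curve.
\item \label{finite}
If $a \in A$ lies in no minimal prime of $tA$, then $A/(a,t)$ is finite dimensional over $k$.
\item \label{unram}
Each minimal prime $\wp$ of $tA$ lies over $\eta_U$ for some $U \in \mc U$. The localization $A_\wp$ is a discrete valuation ring, and its valuation $v_\wp$ restricts to $v_U$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{fiber}) This is clear if $\xi \in \mc P$. For $\xi = U$, we exhibit $U$ as the closed fiber of an affine open subset of $\wh X$. For each $P \in \mc P$, take a non-unit of $R_P$ that vanishes on no component of $X$ through $P$, and let $D_P$ be the part of its divisor that passes through $P$. Each component of $D_P$ is integral and finite over the complete ring $T$, hence local. So $D_P$ is a Cartier divisor meeting $X$ only at $P$. Since $X$ is connected, $D = \sum D_P$ meets every component of $X$. Thus $D$ is ample on $X$, and hence on $\wh X$ (\cite{Liu}, Proposition~7.5.5 and Corollary~5.3.24). Its complement is therefore an affine scheme $\Spec(S)$, with closed fiber $X \smallsetminus \mc P$. Inverting a lift of the idempotent of $S/tS$ that corresponds to $U$, we obtain an affine open set $\Spec(S_U)$ with closed fiber $U$. An element of $F$ is regular on $U$ if and only if its ideal of denominators in $S_U$ is comaximal with $t$. So $R_U = (1+tS_U)^{-1}S_U$, and the assertion follows.

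(\ref{finite}) By (\ref{fiber}), $A/tA$ is Noetherian of dimension one, and its residue fields at maximal ideals are finite over $k$. So $A/(a,t)$ is Artinian, with residue fields finite over $k$.

(\ref{unram}) Since $A$ is flat over $R$, the prime $\mf p = \wp \cap R$ is minimal over $tR$. Thus $R_{\mf p} = \mc O_{\wh X,\eta_U}$ for some $U$. The ring $A/\mf pA$ is reduced. Indeed, if $\xi \in \mc U$ it equals $R/\mf p$. If $\xi \in \mc P$ it is the completion of the local ring $R/\mf p$ of an integral $k$-curve; so it embeds in the completion of the normalization of $R/\mf p$, which is a product of discrete valuation rings. As $\wp$ is minimal over $\mf pA$, it follows that $\wp A_\wp = \mf pA_\wp$. Hence a uniformizer of $R_{\mf p}$ generates the maximal ideal of the Noetherian local domain $A_\wp$.
\end{proof}

\section{Weierstrass preparation} \label{Weierstrass}

We can now prove Theorem~3.1 of \cite{HHK13}.

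\begin{thm} \label{main}
In the situation of Notation~\ref{notn}, the following hold.
\begin{enumerate}
\item \label{main_U}
For $U \in \mc U$, every $a \in F_U$ is a product $bc$ with $b \in F$ and $c \in \wh R_U^\times$.
\item \label{main_branch}
For $\wp \in \mc B$, every $a \in F_\wp$ is a product $bc$ with $b \in F$ and $c \in \wh R_\wp^\times$.
\item \label{main_P}
For $P \in \mc P$, an element $a \in F_P$ is a product $bc$ with $b \in F$ and $c \in \wh R_P^\times$, provided that $v_\wp(a) = v_{\wp'}(a)$ for any two branches $\wp,\wp'$ at $P$ that lie on the same $U \in \mc U$.
\end{enumerate}
\end{thm}

\begin{proof}
If $a=0$, take $b=0$ and $c=1$. So assume $a \ne 0$. For (\ref{main_branch}), Lemma~\ref{standard}(\ref{unram}) provides $b \in F^\times$ with $v_\wp(b) = v_\wp(a)$, and then $c = a/b$ is a unit in $\wh R_\wp$.

We prove (\ref{main_U}) and (\ref{main_P}) together. Let $\xi$ be $U$ or $P$ respectively, and let $R = R_\xi$ and $A = \wh R_\xi$. Let $\wp_1,\dots,\wp_r$ be the minimal primes of $tA$, with $\wp_i$ lying over $\eta_{U_i}$. The integer $v_{\wp_i}(a)$ depends only on $U_i$: in (\ref{main_P}) this is the hypothesis, and in (\ref{main_U}) we have $r=1$ because $U$ is irreducible. By weak approximation, there is an $s \in F^\times$ with $v_{U_i}(s) = v_{\wp_i}(a)$ for all $i$. By Lemma~\ref{standard}(\ref{unram}), $a/s$ is then a unit in each $A_{\wp_i}$. So the ideal of denominators of $a/s$ in $A$ lies in no $\wp_i$, and prime avoidance lets us write
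\[a/s = a_1/a_2, \qquad a_1,a_2 \in A \smallsetminus (\wp_1 \cup \dots \cup \wp_r).\]
By Lemma~\ref{standard}(\ref{finite}) and Proposition~\ref{div_prop}, we have $a_j = b_jc_j$ for $j=1,2$, with $0 \ne b_j \in R$ and $c_j \in A^\times$. Take $b = sb_1/b_2$ and $c = c_1/c_2$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item
As noted in \cite{HHK13}, Remark~3.2(c), the condition in Theorem~\ref{main}(\ref{main_P}) is necessary. Indeed, if $a=bc$ then $v_\wp(a) = v_U(b)$ for every branch $\wp$ at $P$ lying on~$U$.
\item
The later results of \cite{HHK13}, on split covers, $u$-invariants, and the period-index problem, use the factorization results of Section~2 of that paper only through its Theorem~3.1. So the above proof can be substituted there with no other change.
\end{enumerate}
\end{remark}

\section{Applications} \label{applications}

In \cite{HHK13}, Theorem~\ref{main} is derived from statements that treat all the points of $\mc P$, or all the sets in $\mc U$, at once (Corollaries~2.4 and~2.5 there, with matrix versions in Remark~2.6). These too follow from Proposition~\ref{div_prop}. For $\xi \in \mc P \cup \mc U$, let $\wh R_{\xi,t}$ be the ring obtained from $\wh R_\xi$ by inverting the elements that lie in no minimal prime of $t\wh R_\xi$.

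\begin{cor} \label{matrices}
Let $\Xi$ be either $\mc P$ or $\mc U$, and let $M_\xi \in \GL_n(\wh R_{\xi,t})$ for each $\xi \in \Xi$. Then there are matrices $B \in \GL_n(F)$ and $C_\xi \in \GL_n(\wh R_\xi)$ with $M_\xi = BC_\xi$ for all $\xi \in \Xi$.
\end{cor}

\begin{proof}
If $\Xi = \mc P$, let $R$ be the semi-local ring of $\wh X$ at $\mc P$ and let $I$ be its Jacobson radical. If $\Xi = \mc U$, let $R$ be the ring $S$ in the proof of Lemma~\ref{standard}(\ref{fiber}) and let $I = tR$. In both cases the $I$-adic completion of $R$ is $A = \prod_{\xi \in \Xi} \wh R_\xi$.

Write $(M_\xi)_{\xi \in \Xi} = N/a_2$, where $N \in \Mat_n(A)$ and $a_2 \in A$, and where neither $a_2$ nor $a_1 = \det N$ lies in a minimal prime of $tA$. By Lemma~\ref{standard}(\ref{finite}), applied to each factor of $A$, Proposition~\ref{div_prop} holds for $a_1$ and $a_2$. So $a_2 = b_2c_2$ with $0 \ne b_2 \in R$ and $c_2 \in A^\times$. Applying (\ref{div_eq}) to the entries of $N$, we may also write $N = N' + a_1E$, where $N'$ has entries in $R$ and $E$ has entries in $IA$. Thus
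\[N' = NW, \qquad \text{where } W = 1 - \adj(N)E.\]
Since $W \equiv 1$ modulo $IA$, it lies in $\GL_n(A)$; in particular $\det N' \ne 0$. Take $B = N'/b_2$ and $(C_\xi)_{\xi \in \Xi} = c_2^{-1}W^{-1}$.
\end{proof}

\begin{cor}
Let $\Xi$ be either $\mc P$ or $\mc U$, and let $a_\xi \in F_\xi^\times$ for each $\xi \in \Xi$. If $\Xi = \mc P$, assume that $v_\wp(a_P) = v_{\wp'}(a_{P'})$ whenever $\wp$ and $\wp'$ are branches at $P$ and $P'$ that lie on the same $U \in \mc U$. Then there is a $b \in F^\times$ with $a_\xi \in b\wh R_\xi^\times$ for all $\xi \in \Xi$.
\end{cor}

\begin{proof}
As in the proof of Theorem~\ref{main}, weak approximation gives an $s \in F^\times$ such that $a_\xi/s \in \wh R_{\xi,t}^\times$ for all $\xi \in \Xi$. Apply Corollary~\ref{matrices} to these elements, with $n=1$, and take $b = sB$.
\end{proof}

\end{document}
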